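\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[shortlabels]{enumitem}
\usepackage[UKenglish]{babel}
\usepackage[colorlinks=false, pdfborder={0 0 0}]{hyperref}

\newcommand{\StS}{\mathcal{S}\mathcal{S}}
\newcommand{\DU}{\mathcal{D}_U}
\newcommand{\DC}{\mathcal{DC}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Dentable maps without the superlemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia-Lirola and Raja proved that the strongly slicing functionals of a uniformly continuous dentable map form a dense $\mathcal G_\delta$ subset of the dual, and deduced that such maps, from a bounded closed convex set into a Banach space, form a Banach space. We give a short proof, in the same generality, which uses dentability once and replaces all the geometric lemmas by the monotonicity of support functionals and the Br\o ndsted--Rockafellar lemma. Independently, we obtain their theorem on uniform approximation by delta-convex functions without renorming.
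\end{abstract}

\maketitle

\section{Introduction}

A closed convex set has the Radon--Nikod\'ym property (RNP) when each of its nonempty bounded subsets has slices of arbitrarily small diameter. A basic theorem, going back to Phelps~\cite{P74} and Bourgain~\cite{B77}, says that small slices of such a set can then be cut in almost every direction, in the sense of category. We refer to~\cite{B83,P93} for this theory. Garc\'ia-Lirola and Raja~\cite{GR} extended it from sets to maps, by measuring a slice through its image.

\begin{definition}
Let $C$ be a nonempty closed convex subset of a real Banach space $X$ and let $(M,d)$ be a metric space. We call $f\colon C\to M$ \emph{dentable} if, given $\varepsilon>0$ and a nonempty bounded $A\subset C$, some open half-space $H$ meets $A$ and satisfies $\diam f(A\cap H)<\varepsilon$. We write $\DU(C,M)$ for the set of dentable maps which are uniformly continuous on bounded sets.
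\end{definition}

It is not clear from the definition that two dentable maps have a small slice in common, and hence that they can be added. The following is~\cite[Theorem~1.2]{GR}. In its first assertion it is understood, as in~\cite[Lemma~2.10]{GR}, that addition and multiplication by each scalar are uniformly continuous on bounded sets. This holds for any norm, or any translation invariant linear metric.

\begin{theorem}\label{th:structure}
The set $\DU(C,M)$ is a vector space whenever $M$ is. If $C$ is bounded and $\DU(C,M)$ carries the uniform metric, then it inherits from $M$ each of the following properties:
\begin{enumerate}[(a)]
\item being complete;
\item being a Banach space;
\item being a Banach algebra, or a Banach lattice.
\end{enumerate}
\end{theorem}

The substance lies in the next result, which is~\cite[Theorem~2.7]{GR}. For a nonempty bounded $A\subset C$, $x^*\in X^*$ and $t>0$ put
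\[ S(A,x^*,t)=\{x\in A: x^*(x)>\sup\{x^*,A\}-t\}. \]
The functional $x^*$ is \emph{$f$-strongly slicing} on $A$ if $\diam f(S(A,x^*,t))\to0$ as $t\to0^+$. These functionals form the set $\StS(f,A)$.

\begin{theorem}\label{th:generic}
For every $f\in\DU(C,M)$ and every nonempty bounded $A\subset C$, the set $\StS(f,A)$ is a dense $\mathcal G_\delta$ in $X^*$.
\end{theorem}

The only earlier proof known to us is that of~\cite{GR}, which adapts~\cite[Chapter~3]{B83} and has three stages. First comes a version for maps of the Asplund--Bourgain--Namioka superlemma. This is combined with the Bishop--Phelps theorem to find a small slice which avoids a prescribed convex set. Finally, that set is made to contain a large flat disc, and a lemma on nearly parallel hyperplanes controls the direction of the slice. For the identity map there is also the proof of Stegall's variational principle in~\cite[Chapter~5]{P93}, which builds a non-dentable set from an infinite sequence of perturbations.

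We need none of these constructions. Given an open set $V\subset X^*$, we apply dentability to the set of points of $\overline{\conv}(A)$ which are supported by members of $V$. One inequality then shows that a small slice of $A$ is cut by a member of $V$.

The ingredients are classical. Slicing the image of an open set under a monotone operator is the device of Namioka and Phelps~\cite{NP75} and Kenderov~\cite{K77} for Asplund spaces, see~\cite[Chapter~2]{P93}. The duality between the RNP and differentiability, which suggests using it here, is studied in~\cite{C76,L09}. Support points occur in~\cite[Lemma~2.4]{GR} as well, as input for the superlemma. Our observation is that the Br\o ndsted--Rockafellar lemma~\cite{BR65} and uniform continuity let the monotone operator argument run directly, for an arbitrary dentable map.

Section~\ref{sec:2} contains the proofs of both theorems. Section~\ref{sec:3}, which is independent of it, treats the relation with delta-convex functions established in~\cite[Theorem~4.1]{GR}. Throughout, $X\neq\{0\}$, $C$ and $M$ are as above. Statements of~\cite{GR} are numbered as in its arXiv version.

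\section{Slices and stability of dentable maps}\label{sec:2}

Besides Baire's theorem, we use only the following quantitative form of the Bishop--Phelps theorem. It is the lemma of~\cite{BR65} for the indicator function of $K$, and it holds in every Banach space.

\begin{lemma}[Br\o ndsted--Rockafellar]\label{lemma:BR}
Let $K\subset X$ be bounded, closed and convex, and let $x\in S(K,x^*,t^2)$, where $t>0$. Then there are $u\in K$ and $u^*\in X^*$ with
\[ u^*(u)=\sup\{u^*,K\},\qquad \norm{u-x}\leq t,\qquad \norm{u^*-x^*}\leq t. \]
\end{lemma}

We recall the standard reason. Ekeland's principle gives $u\in K$ with $\norm{u-x}\leq t$ and $x^*(z-u)\leq t\norm{z-u}$ for all $z\in K$. By the Hahn--Banach sandwich theorem there is $v^*$ with $\norm{v^*}\leq t$ and $x^*\leq v^*$ on $K-u$, and one takes $u^*=x^*-v^*$.

\begin{proof}[Proof of Theorem~\ref{th:generic}]
Let $K=\overline{\conv}(A)\subset C$ and $R=\diam K$. For $\varepsilon>0$ put
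\[ U_\varepsilon=\{x^*\in X^*:\diam f(S(A,x^*,t))<\varepsilon\text{ for some }t>0\}. \]
This set is open, because
\begin{equation}\label{eq:open}
S(A,y^*,t/2)\subset S(A,x^*,t)\quad\text{whenever}\quad R\norm{x^*-y^*}\leq t/2.
\end{equation}
As $\StS(f,A)=\bigcap_n U_{1/n}$, by Baire's theorem it suffices to show that $U_\varepsilon$ meets every nonempty open set $V\subset X^*$.

Consider the bounded set
\[ F=\{u\in K: u^*(u)=\sup\{u^*,K\}\text{ for some }u^*\in V\}, \]
which is nonempty by Lemma~\ref{lemma:BR}. Dentability gives a half-space $H=\{z^*>a\}$ and a point $x_0\in F\cap H$ with $\diam f(F\cap H)<\varepsilon/3$. Let $x_0^*\in V$ attain its supremum over $K$ at $x_0$. Multiplying $z^*$ and $a$ by a small positive number, we may assume that
\[ y^*:=x_0^*+z^*\in V. \]
Choose $t>0$ so small that $V$ contains the closed ball of radius $t$ about $y^*$, that $tR<z^*(x_0)-a$, and that $d(f(x),f(u))\leq\varepsilon/3$ for all $x,u\in K$ with $\norm{x-u}\leq t$.

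Let $x\in S(A,y^*,t^2)\subset S(K,y^*,t^2)$, and take $u,u^*$ from Lemma~\ref{lemma:BR}. Then $u^*\in V$, so $u\in F$. Since $u$ maximises $u^*$ and $x_0$ maximises $x_0^*$ over $K$,
\[ 0\leq(u^*-x_0^*)(u-x_0)=z^*(u-x_0)+(u^*-y^*)(u-x_0)\leq z^*(u)-z^*(x_0)+tR. \]
Hence $z^*(u)>a$, that is, $u\in H$. Thus every point of $S(A,y^*,t^2)$ is within $t$ of a point of $F\cap H$, and
\[ \diam f(S(A,y^*,t^2))\leq\diam f(F\cap H)+2\varepsilon/3<\varepsilon. \]
So $y^*\in U_\varepsilon\cap V$.
\end{proof}

The passage to Theorem~\ref{th:structure} is routine, and follows~\cite{GR}. Note first that a map which is uniformly continuous on a bounded convex set is bounded there, since all segments can be cut into the same finite number of short pieces.

\begin{corollary}\label{cor:operations}
Let $f_i\in\DU(C,M_i)$ for $i=1,\dotsc,n$, and let $\Psi$ be a map from $M_1\times\dotsb\times M_n$ to a metric space $N$ which is uniformly continuous on bounded sets. Then $g=\Psi(f_1,\dotsc,f_n)$ belongs to $\DU(C,N)$.
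\end{corollary}

\begin{proof}
Let $A\subset C$ be nonempty and bounded. The $f_i$ are bounded on $\conv(A)$, so $\Psi$ is uniformly continuous on $\prod_i f_i(A)$. Therefore $g$ is uniformly continuous on $A$, and $\bigcap_i\StS(f_i,A)\subset\StS(g,A)$. By Theorem~\ref{th:generic} and Baire's theorem, this intersection contains a nonzero functional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
Constant maps are dentable, and Corollary~\ref{cor:operations} shows that $\DU(C,M)$ is stable under the vector, algebra and lattice operations of $M$. If $C$ is bounded, its members are bounded maps. It remains to see that $\DU(C,M)$ is closed in the space of all bounded maps with the uniform metric $d_\infty$, since that space has each of (a)--(c) when $M$ does. Uniform limits preserve uniform continuity. They also preserve dentability, because $\diam f(E)\leq\diam g(E)+2d_\infty(f,g)$ for every $E\subset C$.
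\end{proof}

\section{Approximation by $\DC$ functions}\label{sec:3}

In this section $C$ is bounded and $f\colon C\to\mathbb R$ is uniformly continuous. A function on $C$ is \emph{$\DC$-Lipschitz} (\emph{$\DC$-bounded}) if it is a difference of two Lipschitz (bounded) convex functions. The $\DC$-Lipschitz functions form a vector lattice, as
\[ \max\{u_1-v_1,u_2-v_2\}=\max\{u_1+v_2,u_2+v_1\}-(v_1+v_2). \]
Given $\varepsilon>0$, define closed convex sets $C_\varepsilon^\alpha$ as follows. Start with $C_\varepsilon^0=C$, obtain $C_\varepsilon^{\alpha+1}$ from $C_\varepsilon^\alpha$ by removing every open half-space $H$ with $\diam f(C_\varepsilon^\alpha\cap H)\leq\varepsilon$, and intersect at limit ordinals. Then $f$ is \emph{finitely} (\emph{countably}) \emph{dentable} if for each $\varepsilon$ the set $C_\varepsilon^\alpha$ is empty for some finite (countable) $\alpha$. Finally, $f$ is \emph{$(\mathcal C\setminus\mathcal C)_\sigma$-measurable} if all the sets $\{f>r\}$ and $\{f<r\}$ are countable unions of differences of closed convex sets.

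\begin{theorem}[{\cite[Theorem~4.1]{GR}}]\label{th:DC}
The conditions
\begin{enumerate}[(i)]
\item $f$ is a uniform limit of $\DC$-bounded functions,
\item $f$ is finitely dentable,
\item $f$ is a uniform limit of $\DC$-Lipschitz functions,
\item $f$ is countably dentable,
\item $f$ is $(\mathcal C\setminus\mathcal C)_\sigma$-measurable,
\item $f$ is a pointwise limit of $\DC$-Lipschitz functions
\end{enumerate}
satisfy $(i)\Leftrightarrow(ii)\Leftrightarrow(iii)\Rightarrow(iv)\Rightarrow(v)\Rightarrow(vi)$.
\end{theorem}

The main implication is $(ii)\Rightarrow(iii)$. In~\cite{GR} it rests on a renorming of $X$ adapted from Raja~\cite{R08}, followed by the infimal convolution of Cepedello Boiso~\cite{C98}. Grelier and Raja~\cite[Theorem~5.7]{GrR} later obtained a quantitative version from their theory of $\varepsilon$-uniformly convex functions. We write down the approximating function instead, one derived set at a time. The other implications are included for completeness, with no claim of novelty.

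\begin{proof}
We may assume that $0\leq f\leq1$. Both $(iii)\Rightarrow(i)$ and $(ii)\Rightarrow(iv)$ are trivial.

$(ii)\Rightarrow(iii)$. Fix $\varepsilon>0$ and write $C_k=C_\varepsilon^k$. We use Lancien's connectedness argument~\cite{L93}, in the form given in~\cite[Section~3]{GR}:
\begin{equation}\label{eq:segment}
|f(x)-f(y)|\leq2\varepsilon\quad\text{if}\quad[x,y]\subset C_k\setminus C_{k+1}.
\end{equation}
Indeed, the half-spaces removed from $C_k$ cover $[x,y]$, and each one meeting the segment contains $x$ or $y$. By connectedness, one containing $x$ and one containing $y$ meet on the segment.

We find, by downward induction on $k$, a $\DC$-Lipschitz $g$ with $\sup_{C_k}|f-g|<3\varepsilon$. For the last nonempty $C_k$ a constant will do, by~\eqref{eq:segment}. Suppose that $g$ works for $C_{k+1}\neq\emptyset$, and let $\rho=\dist(\cdot,C_{k+1})$. By uniform continuity there are $\delta>0$ and $\gamma\in[2\varepsilon,3\varepsilon)$ such that $|f-g|\leq\gamma$ on $C\cap\{\rho\leq2\delta\}$.

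Let $\mathcal A$ be the set of $\delta^{-1}$-Lipschitz affine functions on $X$ which are nonpositive on $C_{k+1}$. By the Hahn--Banach theorem, $\max_{a\in\mathcal A}a=\rho/\delta$ pointwise. Put $c_a=\inf f(C_k\cap\{a>0\})$, with $c_a=1$ if this set is empty, and consider the $\DC$-Lipschitz function
\[ h=\sup_{a\in\mathcal A}(a+c_a)-\max\{\rho/\delta,1\}. \]
For $x\in C_k$ we have $h(x)\leq f(x)$: use $c_a\leq f(x)$ when $a(x)>0$, and $c_a\leq1$ when $a(x)\leq0$. If also $\rho(x)\geq\delta$, choose $a\in\mathcal A$ with $a(x)=\rho(x)/\delta$. Then $h(x)\geq c_a\geq f(x)-2\varepsilon$ by~\eqref{eq:segment}, since the convex set $C_k\cap\{a>0\}$ misses $C_{k+1}$. Now take $L\geq0$ with $L\delta\geq\sup_C g$, and set
\[ G=\max\{h,\ g-L(\rho-\delta)^+\}. \]
On $C_k$ we have $G\leq f+\gamma$, because the second entry is nonpositive where $\rho\geq2\delta$. We also have $G\geq f-\gamma$, by the first entry where $\rho\geq\delta$ and by the second where $\rho\leq\delta$. So $G$ works for $C_k$.

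$(i)\Rightarrow(ii)$. Let $|f-(u-v)|\leq\varepsilon/4$ with $u,v\geq0$ bounded and convex. Put $\Phi=u^2+v^2$ and $\theta=\varepsilon^2/64$, and let $D_r$ be the closure of $\{\Phi\leq r\}$. If an open half-space $H$ misses $D_{r-\theta}$ and $x,y\in\{\Phi\leq r\}\cap H$, then
\[ r-\theta<\Phi\Big(\frac{x+y}2\Big)\leq r-\frac{(u(x)-u(y))^2+(v(x)-v(y))^2}{4}, \]
whence $|f(x)-f(y)|\leq\varepsilon$. By continuity, $\diam f(D_r\cap H)\leq\varepsilon$. Induction and separation give $C_\varepsilon^n\subset D_{\sup\Phi-n\theta}$, which is empty for large $n$.

$(iv)\Rightarrow(v)$. Let $V\subset\mathbb R$ be open, and let $W_{n,\alpha}$ be the union of the open half-spaces $H$ with $f(C_{1/n}^\alpha\cap H)\subset V$. Each $C_{1/n}^\alpha\cap W_{n,\alpha}$ is a difference of closed convex sets, and only countably many are nonempty. Their union is $f^{-1}(V)$: given $x\in f^{-1}(V)$, take $n$ large and let $\alpha$ be the step at which $x$ is removed.

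$(v)\Rightarrow(vi)$. List as $(r_j,A_j,B_j)$ the nonempty pieces $A_j\setminus B_j$ of the sets $\{f>r_j\}$, for all rational levels in $(0,1)$. Put
\[ g_{j,m}=\min\{r_j-m\dist(\cdot,A_j),\ m\dist(\cdot,B_j)-m\dist(\cdot,A_j)\}, \]
omitting the second entry if $B_j=\emptyset$. If $x\in A_j\setminus B_j$, then $g_{j,m}(x)=r_j$ for large $m$. If $g_{j,m}(x)>0$, then some $y\in A_j\setminus B_j$ has $\norm{x-y}<1/m$, and $g_{j,m}(x)\leq r_j<f(y)$. As $f$ is continuous, $\max\{0,g_{1,m},\dotsc,g_{m,m}\}\to f$ pointwise.
\end{proof}

We close with the non-implications recorded in~\cite{GR}. In the spirit of~\cite{C98}, let $C=B_X$, let $T\subset C$ be a set of finitely supported vectors, and let $f$ be the distance to the set of those members of $T$ whose support has even size. In both cases below, $f\geq1$ on the rest of $T$.

For $(v)\not\Rightarrow(iv)$, let $T$ consist of the $\{0,1\}$-valued vectors of $X=c_0$. An open half-space containing $x\in T$ contains $x+e_n$ for large $n$, so $T\subset C_{1/2}^\alpha$ for all $\alpha$. Yet $(v)$ holds, since open subsets of $c_0$ are countable unions of closed balls.

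For $(iv)\not\Rightarrow(iii)$, let $X=(\bigoplus_n\ell_\infty^n)_{\ell_2}$ and let $T$ consist of the vectors of the form $(\pm1,\dotsc,\pm1,0,\dotsc,0)$ in a single summand, including $0$. Such a vector of $\ell_\infty^n$ with $k<n$ nonzero entries is the midpoint of two with $k+1$, so $0\in C_{1/2}^n$ for all $n$. On the other hand, every nonempty $C_\varepsilon^\alpha$ has a denting point by reflexivity, and this point is removed because $f$ is continuous. Separability then gives $(iv)$.

For $(vi)\not\Rightarrow(v)$, the example in~\cite{GR} is the indicator function of the Cantor set. It is a pointwise limit of piecewise affine continuous functions, and the Cantor set is not a countable union of intervals. This function is discontinuous, and we make no claim about that non-implication for uniformly continuous~$f$.

\end{document}
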